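\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\bar{\mathbb{Q}}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\tube}[1]{\mathopen{]}#1\mathclose{[}}

\begin{document}
\title{Local Indecomposability of Hilbert Modular Galois Representations via Transcendence}
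\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Zhao's theorem that the Galois representation of a
non-CM nearly ordinary Hilbert modular form of weight two does not split
at $p$. The Hilbert modular Shimura varieties of the original proof are
replaced by two estimates for a single determinant.
\end{abstract}

The aim of this paper is to simplify the answer, in weight two, to a question
of Greenberg: can the $p$-adic Galois representation of an ordinary eigenform
without complex multiplication split at $p$? For ordinary families the question
was treated, under additional hypotheses, by Ghate and Vatsal \cite{GV} and by
Balasubramanyam, Ghate and Vatsal \cite{BGV}. For an elliptic modular form of
weight two, Emerton \cite{Em} obtained complex multiplication from splitting at
\emph{all} primes over $p$ of the Hecke field. The difficulty is to do with one
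such prime. This is the subject of the work of Hida \cite{H13} and of its
extension by Zhao \cite{Zh}.

To state the result, let $F$ be a totally real field and let $f$ be a cuspidal
Hilbert eigenform over $F$ of parallel weight two, with Hecke field $K_f$. As
in \cite{Zh}, we assume:
\begin{enumerate}
\item[(H)] $[F:\Q]$ is odd, or the automorphic representation of $f$ is square
integrable at some finite place.
\end{enumerate}
Let $p$ be any rational prime, and take primes $\lambda$ of $K_f$ and $\fp$ of
$F$ over $p$. Write
$\rho_{f,\lambda}:\Gal(\Qb/F)\to GL_2(K_{f,\lambda})$ for the representation of
$f$, and $I_\fp\subset D_\fp$ for the inertia and decomposition groups at
$\fp$. Suppose that $f$ is nearly $\fp$-ordinary, i.e.\ that its
$T(\fp)$-eigenvalue is a $\lambda$-adic unit.

\begin{theorem}[Zhao]\label{thm:intro}
Unless $f$ has complex multiplication, the restriction of $\rho_{f,\lambda}$ to
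$D_\fp$ is indecomposable.
\end{theorem}

A slightly sharper form is proved in Section \ref{sec:main} as Theorem
\ref{thm:hilbert}. By (H), the representation occurs in the Tate module of an
abelian variety $A$. The only earlier proof known to us, that of
\cite{H13,Zh}, passes to an abelian variety with real multiplication, places it
on an integral model of a Hilbert modular Shimura variety, and compares Hecke
actions on Serre--Tate coordinates at $p$ and at two auxiliary primes. These
primes are found by means of Faltings' isogeny theorem, a large image theorem
and a density theorem for partially ordinary primes. None of this is needed
here, and no result of \cite{H13,Zh} is used. We work with $A$ itself at one
place, and ramification of $p$ plays no role. There are three steps.
\begin{enumerate}
\item If the representation splits, then $A$ has potentially good reduction,
and some differential on $A$ \emph{defined over $\Qb$} is an eigenvector of
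Frobenius (Section \ref{sec:gl2}). This gives an algebraic differential on
$A\times A$ which is exact on the $p$-adic tube around the graph of Frobenius.
\item That graph is an abelian subvariety of the special fiber, so its normal
bundle is trivial. Hence a line bundle has few sections on the tube (Section
\ref{sec:tube}).
\item A determinant formed from algebraic functions and a primitive of the
differential is therefore divisible by a power of $p$ which exceeds its size.
It has to vanish, and this forces Frobenius to lift to $A$ (Section
\ref{sec:det}). So $A$ has complex multiplication.
\end{enumerate}
Apart from basic facts on abelian varieties and on $\rho_{f,\lambda}$, we quote
three general results: the description of rigid cohomology by tubes, the
crystalline comparison theorem for abelian varieties, and Philippon's zero
estimate on complex algebraic groups. They are stated below as (R), (C) and (Z).

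The first step is a familiar one; compare \cite{Em}. Counting sections by powers
of a conormal bundle is a classical device in algebraization problems
\cite{Ha,Bo}. The third step uses Laurent's method of interpolation
determinants \cite{La}. Its outcome, Theorem \ref{thm:nonvanishing}, is modelled
on W\"ustholz's theorem on vanishing complex periods \cite{Wu}, and the use of
$G\times\Ga$ and of graphs is borrowed from that theory (see also \cite{Bo}).
Whether algebraicity on de Rham cohomology forces an endomorphism to lift is
asked by Ancona and Fr\u{a}\c{t}il\u{a} \cite{AF}, following Andr\'e.
Burungale, Skinner and Wan \cite{BSW} recently used transcendence to isolate one
embedding of a Hecke field in a different problem; their tool, the $p$-adic
analytic subgroup theorem, concerns logarithms of non-torsion points and is not
used here. What seems to be new is the use of the tube of an abelian subvariety
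as the source of the analytic estimate.

\medskip
\noindent\textbf{Notations}: We fix embeddings of $\Qb$ into $\mathbb{C}$ and
$\Qb_p$. The letter $k$ denotes a number field in $\Qb$, and to \emph{enlarge}
$k$ is to replace it by a finite extension. Let $K$ be the closure of $k$ in
$\Qb_p$, with integer ring $\cO$, uniformizer $\varpi$, residue field $\kappa$,
and valuation $v$ such that $v(\varpi)=1$. Let $I_K$ be the inertia subgroup of
$\Gamma_K=\Gal(\Qb_p/K)$, and let $\chi$ be the $p$-adic cyclotomic character.

For an abelian variety $A_{/k}$, we write $V_p(A)$ for the rational Tate module
and $\Omega(A)$ for the $\Qb$-space of invariant differentials on $A_{\Qb}$. We
call $\omega\in\Omega(A)$ \emph{nondegenerate} if its restriction to every
nonzero abelian subvariety of $A_{\Qb}$ is nonzero. Good reduction means good
reduction over $\cO$, and the special fiber is then denoted by $A_0$.

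\tableofcontents

\section{Split Tate modules of GL(2)-type}\label{sec:gl2}

We begin by recalling two facts on $p$-adic cohomology.

\medskip
\noindent\textbf{(R)} (\cite[\S1]{Be}, \cite{LS}.) Rigid cohomology
$H^1_\rig(Y/K)$ is a contravariant functor of the proper $\kappa$-scheme $Y$,
compatible with finite extension of $K$. Suppose that $Y$ is closed in the
special fiber of a smooth proper $\cO$-scheme $\mathcal{X}$. The \emph{tube}
$\tube{Y}$ is the open subspace of the rigid space $\mathcal{X}_K^{\rm an}$
formed by the points which reduce into $Y$, and
$H^1_\rig(Y/K)=H^1_\dR(\tube{Y})$, functorially in the pair $(\mathcal{X},Y)$.

\medskip
In particular, if $A$ has good reduction, then
$H^1_\rig(A_0/K)=H^1_\dR(A_K)$. A homomorphism $\alpha$ between the reductions
of two such abelian varieties thus induces a linear map $\alpha^*$ on de Rham
cohomology. It is additive in $\alpha$, and it is the usual pullback when
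$\alpha$ lifts. For a crystalline representation $V$ of $\Gamma_K$, put
$\bD(V)=D_{\rm cris}(V^\vee)\otimes_{W(\kappa)}K$. This is a filtered $K$-space
with the linear Frobenius operator $\varphi^{[\kappa:\mathbb{F}_p]}\otimes1$.

\medskip
\noindent\textbf{(C)} (\cite{Fo,Ts}, with the identifications of \cite{BO} and
\cite[\S1]{Be}.) If $A$ has good reduction, then $V_p(A)$ is crystalline and
$\bD(V_p(A))=H^1_\dR(A_K)$, functorially in $A$. Here $\mathrm{Fil}^1$ is the
space of invariant differentials, and the Frobenius operator is $\pi^*$, where
$\pi$ is the Frobenius endomorphism of $A_0$ over $\kappa$.

\medskip
For the rest of this section, $A_{/k}$ is of $GL_2$-type: we are given a number
field $L$ of degree $\dim A$ and a unital embedding $L\to\End^0(A_{/k})$. Then
$H_1(A(\mathbb{C}),\Q)$ has dimension two over $L$, and
$V_p(A)=\bigoplus_{\lambda|p}V_\lambda$, with $V_\lambda$ of dimension two over
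$L_\lambda$. We say that $A$ has complex multiplication (CM) if
$\End^0(A_{\Qb})$ has a commutative semisimple subalgebra of degree $2\dim A$.
The next lemma is well known.

\begin{lemma}\label{lem:nonCM}
Suppose that $A$ does not have CM. Then
\begin{enumerate}
\item every nonzero eigenvector $\omega\in\Omega(A)$ of $L$ is nondegenerate;
\item every $a\in\End^0(A_{\Qb})$ which commutes with $L$ lies in $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
There is no $L$-stable abelian subvariety $C\neq0,A_{\Qb}$, for otherwise
$L\times L$ would act faithfully on $C\times(A_{\Qb}/C)$, which is isogenous to
$A_{\Qb}$. The sum of all abelian subvarieties on which $\omega$ vanishes is
$L$-stable, and $\omega$ vanishes on it. So it is zero, which proves (1). If $a$
commutes with $L$ and $a\notin L$, then $L[a]\subset M_2(L)$ has dimension two
over $L$. It is reduced, since the image of a nonzero nilpotent element would be
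a subvariety $C$ as above. So $A$ has CM, a contradiction.
\end{proof}

\begin{definition}\label{def:ord}
We say that $V_\lambda$ is potentially ordinary if, after enlarging $k$, it has
a $\Gamma_K$-stable $L_\lambda$-line $V^+$ such that $I_K$ acts by $\chi$ on
$V^+$ and trivially on $V_\lambda/V^+$.
\end{definition}

\begin{proposition}\label{prop:split}
Suppose that $V_\lambda$ is potentially ordinary and that
$V_\lambda\otimes_{L_\lambda}\Qb_p$ is decomposable under an open subgroup of
$I_K$. Then, after enlarging $k$:
\begin{enumerate}
\item $A$ has good reduction;
\item the Frobenius $\pi\in\End(A_0)$ does not lie in $L$;
\item $\pi^*\omega=\beta\omega$ for some $\beta\in\Qb$ and some nonzero
eigenvector $\omega\in\Omega(A)$ of $L$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $\sigma:L\to\Qb\subset\Qb_p$ inducing $\lambda$. Enlarge $k$ so that it
contains $\sigma(L)$, the line $V^+$ exists, $A_K$ has split semistable
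reduction, and $I_K$ acts on $V_\lambda\otimes\Qb_p$ as $\chi\oplus1$. Then
$V^-=V_\lambda^{I_K}$ is a line, which is $\Gamma_K$-stable because $I_K$ is
normal. Hence $V_\lambda=V^+\oplus V^-$ as a $\Gamma_K$-module.

Suppose that the reduction is bad. The rational character group of its toric
part is a nonzero $L$-vector space, so this torus has dimension $\dim A$. By
rigid uniformization \cite{BL}, $A_K^{\rm an}=\mathbb{T}/Y$ for a split torus
$\mathbb{T}$ and a lattice $Y\subset\mathbb{T}(K)$, and the valuation gives an
$L$-linear isomorphism $Y\otimes\Q\to X_*(\mathbb{T})\otimes\Q$. The class of
the extension
$$0\to X_*(\mathbb{T})\otimes\Q_p(1)\to V_p(A)\to Y\otimes\Q_p\to0$$
is the Kummer class of $Y\subset\mathbb{T}(K)$. The valuation
$H^1(\Gamma_K,\Q_p(1))\to\Q_p$ takes it to the isomorphism just mentioned, so
its $\lambda$-component is nonzero. As $V_\lambda$ is semisimple, this is
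absurd. This proves (1).

By (C), the $\lambda$-component of $H^1_\dR(A_K)$ is $\bD(V^+)\oplus\bD(V^-)$.
Each summand is $\pi^*$-stable and free of rank one over
$L_\lambda\otimes_{\Q_p}K$. So the $\sigma$-eigenspace of $L$ in $H^1_\dR(A_K)$
is a sum of two $\pi^*$-stable lines $\ell^+\oplus\ell^-$. Since $V^+(-1)$ and
$V^-$ are unramified, this eigenspace meets $\mathrm{Fil}^1$ in $\ell^+$, and
the eigenvalues of $\pi^*$ on $\ell^+$ and $\ell^-$ have valuations
$v(\#\kappa)$ and $0$. They are distinct, which gives (2). Finally, $\ell^+$ is
the $\sigma$-eigenspace in $H^0(A,\Omega^1_{A/k})\otimes_kK$, so it is spanned
by a differential $\omega$ defined over $k$. The eigenvalue $\beta$ of $\pi^*$
on $\omega$ is algebraic because $\pi$ is integral over $\mathbb{Z}$.
\end{proof}

\section{Sections on the tube of an abelian subvariety}\label{sec:tube}

This section is local. Let $\cG\subset\mathbb{P}^\nu_\cO$ be an abelian scheme
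and let $\cL$ be its hyperplane bundle. Let $B$ be an abelian subvariety of the
special fiber, of dimension $b$ and codimension $r$, and let
$J\subset\cO_\cG$ be the ideal of $B$.

Cover $B$ by finitely many \emph{charts}. By a chart we mean an affine open
$U\subset\cG$ meeting $B$, with a trivialization of $\cL$ and generators
$\varpi,t_1,\dots,t_r$ of $J$ such that $\cO_\cG(U)/(t_1,\dots,t_r)$ is smooth
over $\cO$. Let $R$ be the $\varpi$-adic completion of this last ring. Then
$R/\varpi$ is the coordinate ring of $B\cap U$, a domain, so $v$ extends to the
$\varpi$-adic valuation of $R[1/p]$. By formal smoothness we can identify the
$J$-adic completion of $\cO_\cG(U)$ with $R[[t_1,\dots,t_r]]$, and we fix such
an identification. The tube of $B\cap U$ becomes the product of
$\mathrm{Sp}\,R[1/p]$ with an open unit polydisc. Its analytic functions are the
series
\begin{equation}\label{eq:series}
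s=\sum_{j\in\mathbb{N}^r}a_jt^j,\qquad a_j\in R[1/p],\qquad
v(a_j)+\varepsilon|j|\to\infty\ \text{ for every }\varepsilon>0 .
\end{equation}
Put
$$w(s)=\min_j\,\bigl(v(a_j)+|j|\bigr)\in\mathbb{Z}\cup\{\infty\}.$$
On $R[[t]]$, this is the $J$-adic order. In general $|\varpi|^{w(s)}$ is the
supremum of $|s|$ on the affinoid $|t_1|,\dots,|t_r|\le|\varpi|$, which is the
locus where all sections of $J$ have absolute value at most $|\varpi|$. So $w$
does not depend on the coordinates. It does not change when $U$ is shrunk,
because $B$ is integral. As any two charts meet on $B$, the number $w(s)$ is
well defined for an analytic section $s$ of $\cL^D$ on $\tube{B}$, and can be
computed in any chart.

\begin{lemma}\label{lem:derivative}
Let $s$ be a function as in \eqref{eq:series}, and let $\partial$ be $p$ times a
vector field on $\cG_{/\cO}$. Then $w(\partial s)\ge w(s)$. If $U$ contains the
origin of $B$, then $v(s(0))\ge w(s)$.
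\end{lemma}

\begin{proof}
The derivation $\partial/p$ of $R[[t]]$ lowers the $J$-adic order by at most
one, and $p\in J$. So $\partial$ preserves every power of $J$. The first claim
follows termwise, since $a_jt^j\in\varpi^{v(a_j)}J^{|j|}$. The second holds
because $t_i(0)\in\varpi\cO$ for all $i$.
\end{proof}

\begin{definition}
An analytic section of $\cL^D$ on $\tube{B}$ is admissible if, in each of the
chosen charts, its coefficients satisfy $v(a_j)\ge-|j|/2$ for all $j$. We write
$E_D$ for the $\cO$-module of admissible sections, and $E_D^m$ for the submodule
on which $w\ge m$.
\end{definition}

Clearly $E_D^0=E_D$. Elements of $H^0(\cG,\cL^D)$ are admissible, and so are
products of admissible sections. By \eqref{eq:series}, any analytic function on
$\tube{B}$ becomes admissible after multiplication by a power of $p$.

\begin{proposition}\label{prop:length}
There is a constant $c_0>0$ such that, for all integers $D,N\ge1$,
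$$\mathrm{length}_\cO\,(E_D/E_D^N)\le c_0\,D^b\,N^{r+1}.$$
\end{proposition}

\begin{proof}
Let $m\ge0$ and $s\in E_D^m$. In a chart, put
$s'=\varpi^m\sum_{|j|\le2m}a_jt^j$. By admissibility $s'\in R[t]$, and
$w(s')\ge2m$, so $s'\in J^{2m}$. For $|j|>2m$ we have
$v(a_j)+|j|\ge|j|/2>m$. Therefore
$$w(\varpi^ms-s')>2m .$$
This inequality determines $s'$ modulo $J^{2m+1}$, so the classes of the various
$s'$ agree on overlaps. The resulting global section depends linearly on $s$,
and vanishes exactly when $w(s)>m$. We obtain an injection
$$E_D^m/E_D^{m+1}\hookrightarrow H^0\bigl(B,\cL^D\otimes J^{2m}/J^{2m+1}\bigr).$$

Since $B$ and $\cG$ are regular, $J^{2m}/J^{2m+1}=\mathrm{Sym}^{2m}(J/J^2)$. The
element $\varpi$ spans a trivial line subbundle of $J/J^2$. The quotient is the
conormal bundle of $B$ in the special fiber, which is trivialized by
translations. Hence $J^{2m}/J^{2m+1}$ is a successive extension of
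$\binom{2m+r}{r}\le(2m+1)^r$ copies of $\cO_B$. As
$h^0(B,\cL^D)=D^bh^0(B,\cL)$, the length of $E_D^m/E_D^{m+1}$ is at most
$(2m+1)^rD^bh^0(B,\cL)$. Now sum over $0\le m<N$.
\end{proof}

\section{Algebraic differentials and lifting of endomorphisms}\label{sec:det}

Let $G\subset\mathbb{P}^\nu_k$ be an abelian variety of dimension $n\ge1$ with
origin $(1:0:\dots:0)$, and let $x_i=X_i/X_0$ be the affine coordinates. Let
$\omega$ be a nondegenerate differential on $G$ defined over $k$, and let $z$ be
the coordinate on $\Ga$. Given a $k$-basis $\partial_1,\dots,\partial_n$ of the
invariant vector fields on $G$, put
$$\delta_i=\partial_i+\omega(\partial_i)\frac{\partial}{\partial z}.$$
These commuting invariant vector fields span the hyperplane
$W=\ker(dz-\omega)$ of $\Lie(G\times\Ga)$. After multiplying the $\partial_i$ by
a positive integer, we may and do assume that all $\delta_ix_j$ and $\delta_iz$
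are polynomials in $x$ with coefficients in the integer ring $\cO_k$ of $k$. For
$\tau\in\mathbb{N}^n$ we write $\delta^\tau=\prod_i\delta_i^{\tau_i}$.

For $D\ge1$, let $\mathcal{P}_D$ be the $k$-space of rational functions on
$G\times\Ga$ spanned by the monomials $x^ez^j$ with $|e|\le D$ and $j\le D$.
Choose a basis $P_1,\dots,P_M$ among these monomials. Since some $n$ of the
$x_i$ are algebraically independent,
\begin{equation}\label{eq:M}
M\ge D^{n+1}/n!.
\end{equation}
All constants below, including those implied by $\ll$, are independent of $D$.
We use the following special case (one point, two equal degrees) of Philippon's
zero estimate.

\medskip
\noindent\textbf{(Z)} (\cite[Th\'eor\`eme 2.1]{Ph}.) There is a constant $c$,
depending only on $G\subset\mathbb{P}^\nu$, with the following property. Let
$S\ge1$ be an integer, and let $0\ne P\in\mathcal{P}_D$ satisfy
$\delta^\tau P(0)=0$ for all $|\tau|\le(n+1)S$. Then there is a connected
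algebraic subgroup $H\subsetneq(G\times\Ga)_{\mathbb{C}}$ such that
$$S^{\,\dim W/(W\cap\Lie H)}\le c\,D^{\,\mathrm{codim}\,H}.$$

\begin{lemma}\label{lem:det}
For every $D\ge2$ there are $\tau_1,\dots,\tau_M\in\mathbb{N}^n$ such that
$\Delta=\det\bigl(\delta^{\tau_l}P_i(0)\bigr)_{l,i}$ is nonzero and
$$v(\Delta)\ll M\,D^{1+1/n}\log D.$$
The entries of this determinant lie in $\cO_k$.
\end{lemma}

\begin{proof}
We first check that a connected algebraic subgroup $H$ with $\Lie H\subset W$ is
zero. Such an $H$ does not contain $\Ga$, so it is finite over its image in $G$
and is an abelian variety. Then $z$ vanishes on $H$, and so $\omega$ vanishes on
the image. Every abelian subvariety of $G_{\mathbb{C}}$ is defined over $\Qb$,
so nondegeneracy gives $H=0$.

Now consider the subgroup $H$ in (Z). If $H\neq0$, then $\Lie H$ is not
contained in the hyperplane $W$. The two exponents in (Z) are then equal and
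positive, and $S\ll D$. If $H=0$, then $S^n\le cD^{n+1}$. In both cases
$S\ll D^{1+1/n}$. Hence there is an integer $T$, with $D\le T\ll D^{1+1/n}$,
such that the matrix $(\delta^\tau P_i(0))_{|\tau|\le T,\,i\le M}$ has rank $M$.
In particular $M\le(T+1)^n$. Let $\Delta$ be a nonzero $M\times M$ minor.

Lift the $\delta_i$ to derivations of the polynomial ring $\cO_k[x,z]$. Fix a
complex embedding of $k$, and let $\|Q\|$ be the sum of the absolute values of
the coefficients of a polynomial $Q$. For a suitable constant $c_1$,
$$\deg\delta_iQ\le\deg Q+c_1,\qquad\|\delta_iQ\|\le c_1\deg(Q)\,\|Q\|.$$
Apply this at most $T$ times to a monomial of degree at most $2T$, and take the
constant term. We find that each entry of the matrix lies in $\cO_k$ and has all
its conjugates bounded by $(c_2T)^T$, for a constant $c_2$. Therefore
$$2^{v(\Delta)}\le|N_{k/\Q}\Delta|\le\bigl(M!\,(c_2T)^{TM}\bigr)^{[k:\Q]},$$
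and $v(\Delta)\ll MT\log T$.
\end{proof}

Comparing this lemma with Proposition \ref{prop:length}, we find that
nondegeneracy survives reduction.

\begin{theorem}\label{thm:nonvanishing}
Let $G_{/k}$ be an abelian variety with good reduction, and let $\omega$ be a
nondegenerate differential on $G$ defined over $k$. Then $\omega$ has nonzero
image in $H^1_\rig(B/K)$ for every nonzero abelian subvariety $B$ of $G_0$.
\end{theorem}

\begin{proof}
Suppose that the image is zero. Put $n=\dim G$, $b=\dim B$ and $r=n-b$. Since
$\omega\ne0$ in $H^1_\dR(G_K)$, we have $B\ne G_0$, and so $0<r<n$.

The abelian scheme extending $G$ over the discrete valuation ring $k\cap\cO$ is
projective. Embed it in $\mathbb{P}^\nu$ with zero section $(1:0:\dots:0)$, and
let $\cG$ be its base change to $\cO$. Choose charts as in Section
\ref{sec:tube}, including one around the origin of $B$ in which $\cL$ is
trivialized by $X_0$. By (R) and the exact sequence
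$$H^0(\tube{B},\cO_{\tube{B}})\xrightarrow{\ d\ }H^0(\tube{B},\Omega^1)^{d=0}
\longrightarrow H^1_\dR(\tube{B}),$$
there is an analytic function $u$ on the whole of $\tube{B}$ with $du=\omega$
and $u(0)=0$. Multiply $u$ and $\omega$ by a power of $p$ so that $u$ is
admissible. Then choose the $\partial_i$ as at the start of this section,
multiplying them by a power of $p$ so that each $\partial_i/p$ extends to $\cG$.

Take $D$ large, and let $\Phi:\cO^M\to\cO^M$ be given by the matrix
$(\delta^{\tau_l}P_i(0))$ of Lemma \ref{lem:det}. For $y\in\cO^M$ put
$$s_y=X_0^D\sum_{i=1}^My_iP_i(x,u).$$
This is a polynomial in $u$ with coefficients in $H^0(\cG,\cL^D)$, so
$s_y\in E_D$. Since $\partial_iu=\omega(\partial_i)$ and $u(0)=0$, the chain
rule shows that the $l$-th coordinate of $\Phi(y)$ is
$\partial^{\tau_l}(s_y/X_0^D)(0)$. By Lemma \ref{lem:derivative}, for any
$N\ge1$,
$$s_y\in E_D^N\quad\Longrightarrow\quad\Phi(y)\in\varpi^N\cO^M .$$
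Thus the image of $\Phi$ in $(\cO/\varpi^N)^M$ is a subquotient of $E_D/E_D^N$,
and Proposition \ref{prop:length} gives
$$v(\Delta)=\mathrm{length}_\cO(\mathrm{coker}\,\Phi)\ge MN-c_0D^bN^{r+1}.$$
Take $N=\lfloor\varepsilon D^{1+1/r}\rfloor$, where $\varepsilon>0$ is defined
by $c_0\varepsilon^r=1/(2\,n!)$. By \eqref{eq:M} we have
$c_0D^bN^r\le D^{n+1}/(2\,n!)\le M/2$, so $v(\Delta)\ge MN/2$. Lemma
\ref{lem:det} now yields
$$D^{1+1/r}\ll D^{1+1/n}\log D .$$
As $r<n$, this is false for large $D$.
\end{proof}

\begin{corollary}\label{cor:lift}
Let $A_{/k}$ be an abelian variety with good reduction, and let
$\alpha\in\End(A_0)$. Suppose that $\alpha^*\omega=\omega'$ in
$H^1_\dR(A_K)\otimes_K\Qb_p$, where $\omega,\omega'\in\Omega(A)$ and $\omega$ is
nondegenerate. Then $\alpha$ is the reduction of an element of
$\End^0(A_{\Qb})$.
\end{corollary}

\begin{proof}
Let $C$ be the largest abelian subvariety of $(A\times A)_{\Qb}$ on which
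$\mathrm{pr}_2^*\omega-\mathrm{pr}_1^*\omega'$ vanishes. Enlarge $k$ so that
$C$, $\omega$ and $\omega'$ are defined over $k$. The quotient
$G=(A\times A)/C$ has good reduction, and our differential descends to a
differential $\eta$ on $G$, which is nondegenerate by the maximality of $C$.
Write the quotient map as $q_2\mathrm{pr}_2-q_1\mathrm{pr}_1$ with
$q_1,q_2:A\to G$. Then $q_2^*\eta=\omega$ and $q_1^*\eta=\omega'$.

Denote reductions of homomorphisms by a bar, and put
$h=\bar q_2\alpha-\bar q_1:A_0\to G_0$. We have
$h^*\eta=\alpha^*\omega-\omega'=0$. Let $\iota:B\to G_0$ be the inclusion of the
image of $h$. By Poincar\'e reducibility, $hg=m\iota$ for some $g:B\to A_0$ and
some integer $m\ge1$. Hence $\iota^*\eta=0$, and Theorem \ref{thm:nonvanishing}
gives $B=0$. In other words $\bar q_2\alpha=\bar q_1$.

Since $q_2^*\eta$ is nondegenerate, $q_2$ has finite kernel. So it has a left
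inverse $q'\in\Hom(G,A)\otimes\Q$, and $\alpha$ is the reduction of $q'q_1$.
\end{proof}

\section{Local indecomposability and applications}\label{sec:main}

We first prove the result for abelian varieties.

\begin{theorem}\label{thm:av}
Let $A_{/k}$ be an abelian variety of $GL_2$-type with respect to $L$, without
CM. Let $\lambda$ be a prime of $L$ over $p$ such that $V_\lambda$ is
potentially ordinary. Then $V_\lambda\otimes_{L_\lambda}\Qb_p$ is indecomposable
under every open subgroup of $I_K$.
\end{theorem}

\begin{proof}
Suppose not, and take $\pi$, $\omega$ and $\beta$ as in Proposition
\ref{prop:split}. By Lemma \ref{lem:nonCM}(1), $\omega$ is nondegenerate. Since
$\pi^*\omega=\beta\omega\in\Omega(A)$, Corollary \ref{cor:lift} shows that $\pi$
is the reduction of some $a\in\End^0(A_{\Qb})$. Reduction of endomorphisms is
injective and $\pi$ commutes with $L$, so $a$ commutes with $L$. By Lemma
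\ref{lem:nonCM}(2), $a\in L$. This contradicts Proposition \ref{prop:split}(2).
\end{proof}

\begin{remark}
Theorem \ref{thm:av} includes the theorems of \cite{H13,Zh} on abelian varieties
with real multiplication. There $L$ is totally real, $A$ has good reduction, and
$A_0[\lambda^\infty]$ has a nonzero \'etale part. An $L$-linear polarization
shows that it also has a nonzero multiplicative part, so $V_\lambda$ satisfies
Definition \ref{def:ord}.
\end{remark}

\subsection{Application to Hilbert modular forms}

Let $f$ be a cuspidal Hilbert eigenform of parallel weight two satisfying (H).
We use the following standard facts, which are also the starting point of
\cite{Zh}.
\begin{enumerate}
\item[(a)] The representation $\rho_{f,\lambda}$ is absolutely irreducible
(see \cite[Theorem 2.43]{H06}).
\item[(b)] There is an abelian variety $A_{/F}$, of $GL_2$-type with respect to
a finite extension $L$ of $K_f$, such that
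$V_{\lambda'}\cong\rho_{f,\lambda}\otimes L_{\lambda'}$ for the primes
$\lambda'$ of $L$ over $\lambda$ (\cite[Theorem 4.4]{H81},
\cite[Theorem 2.1]{Wi86}).
\item[(c)] If $f$ is nearly $\fp$-ordinary, then
$$\rho_{f,\lambda}|_{D_\fp}\sim
\begin{pmatrix}\epsilon_1&*\\0&\epsilon_2\end{pmatrix},$$
where $\epsilon_1\chi^{-1}$ and $\epsilon_2$ have finite order on $I_\fp$
(\cite[Theorem 2 and Lemma 2.1.5]{Wi88}, \cite[Proposition 2.3]{H89}).
\item[(d)] If $\rho_{f,\lambda}\otimes\Qb_p$ is induced from a quadratic
extension $F'/F$, then $f$ has complex multiplication. Indeed, the automorphic
representation of $f$ is then fixed by twisting by the character of $F'/F$, so
it comes from a Hecke character of $F'$ \cite{LL}. The field $F'$ is totally
imaginary because the archimedean components are discrete series.
\end{enumerate}

\begin{theorem}\label{thm:hilbert}
Let $f$ be as above, nearly $\fp$-ordinary and without complex multiplication.
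Then $\rho_{f,\lambda}\otimes\Qb_p$ is indecomposable on every open subgroup of
$I_\fp$. In particular, Theorem \ref{thm:intro} holds.
\end{theorem}

\begin{proof}
Take $k=F$, and choose the embedding $\Qb\to\Qb_p$ so that $I_K=I_\fp$. Let $A$,
$L$ and $\lambda'$ be as in (b). By (c), $V_{\lambda'}$ is potentially ordinary.
In view of Theorem \ref{thm:av}, it remains to see that $A$ does not have CM.

Suppose that $E\subset\End^0(A_{\Qb})$ is commutative and semisimple of degree
$2\dim A$. Then $E\otimes\Q_p$ is its own commutant in $\End(V_p(A))$. So an
open normal subgroup of $\Gal(\Qb/F)$ acts on $V_p(A)$ through
$(E\otimes\Q_p)^\times$, and hence on $\rho_{f,\lambda}\otimes\Qb_p$ as a sum of
two characters. These are distinct by (c). Thus $\Gal(\Qb/F)$ permutes the two
eigenlines, and it does so transitively by (a). The representation is therefore
induced from a quadratic extension, and $f$ has complex multiplication by (d), a
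contradiction.
\end{proof}

\begin{remark}
In \cite[Section 5]{Zh}, the generic indecomposability in ordinary and nearly
ordinary families through $f$, and the weight two case of Coleman's question on
the image of $\theta=q\,d/dq$, are deduced from the indecomposability of
$\rho_{f,\lambda}|_{I_\fp}$. Those deductions can be based on Theorem
\ref{thm:hilbert} without change.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AF} G. Ancona and D. Fr\u{a}\c{t}il\u{a}, \emph{Algebraic classes in
mixed characteristic and Andr\'e's $p$-adic periods}, arXiv:2207.09213.

\bibitem{BGV} B. Balasubramanyam, E. Ghate and V. Vatsal, \emph{On local Galois
representations associated to ordinary Hilbert modular forms}, Manuscripta
Math. 142 (2013), 513--524.

\bibitem{Be} P. Berthelot, \emph{Finitude et puret\'e cohomologique en
cohomologie rigide}, Invent. Math. 128 (1997), 329--377.

\bibitem{BO} P. Berthelot and A. Ogus, \emph{$F$-isocrystals and de Rham
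cohomology I}, Invent. Math. 72 (1983), 159--199.

\bibitem{BL} S. Bosch and W. L\"utkebohmert, \emph{Degenerating abelian
varieties}, Topology 30 (1991), 653--698.

\bibitem{Bo} J.-B. Bost, \emph{Algebraic leaves of algebraic foliations over
number fields}, Publ. Math. IH\'ES 93 (2001), 161--221.

\bibitem{BSW} A. Burungale, C. Skinner and X. Wan, \emph{A refined non-vanishing
of the $p$-adic logarithm of a rational point on an abelian variety},
arXiv:2603.20886.

\bibitem{Em} M. Emerton, \emph{A $p$-adic variational Hodge conjecture and
modular forms with complex multiplication}, preprint.

\bibitem{Fo} J.-M. Fontaine, \emph{Sur certains types de repr\'esentations
$p$-adiques du groupe de Galois d'un corps local; construction d'un anneau de
Barsotti--Tate}, Ann. of Math. 115 (1982), 529--577.

\bibitem{GV} E. Ghate and V. Vatsal, \emph{On the local behaviour of ordinary
$\Lambda$-adic representations}, Ann. Inst. Fourier 54 (2004), 2143--2162.

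\bibitem{Ha} R. Hartshorne, \emph{Cohomological dimension of algebraic
varieties}, Ann. of Math. 88 (1968), 403--450.

\bibitem{H81} H. Hida, \emph{On abelian varieties with complex multiplication as
factors of the Jacobians of Shimura curves}, Amer. J. Math. 103 (1981),
727--776.

\bibitem{H89} H. Hida, \emph{Nearly ordinary Hecke algebras and Galois
representations of several variables}, in: Algebraic Analysis, Geometry, and
Number Theory, Johns Hopkins Univ. Press, 1989, 115--134.

\bibitem{H06} H. Hida, \emph{Hilbert Modular Forms and Iwasawa Theory}, Oxford
Univ. Press, 2006.

\bibitem{H13} H. Hida, \emph{Local indecomposability of Tate modules of non-CM
abelian varieties with real multiplication}, J. Amer. Math. Soc. 26 (2013),
853--877.

\bibitem{LL} J.-P. Labesse and R. P. Langlands, \emph{$L$-indistinguishability
for $SL(2)$}, Canad. J. Math. 31 (1979), 726--785.

\bibitem{La} M. Laurent, \emph{Sur quelques r\'esultats r\'ecents de
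transcendance}, Ast\'erisque 198--200 (1991), 209--230.

\bibitem{LS} B. Le Stum, \emph{Rigid Cohomology}, Cambridge Tracts in Math. 172,
Cambridge Univ. Press, 2007.

\bibitem{Ph} P. Philippon, \emph{Lemmes de z\'eros dans les groupes
alg\'ebriques commutatifs}, Bull. Soc. Math. France 114 (1986), 355--383; errata
et addenda, ibid. 115 (1987), 397--398.

\bibitem{Ts} T. Tsuji, \emph{$p$-adic \'etale cohomology and crystalline
cohomology in the semi-stable reduction case}, Invent. Math. 137 (1999),
233--411.

\bibitem{Wi86} A. Wiles, \emph{On $p$-adic representations for totally real
fields}, Ann. of Math. 123 (1986), 407--456.

\bibitem{Wi88} A. Wiles, \emph{On ordinary $\lambda$-adic representations
associated to modular forms}, Invent. Math. 94 (1988), 529--573.

\bibitem{Wu} G. W\"ustholz, \emph{Algebraische Punkte auf analytischen
Untergruppen algebraischer Gruppen}, Ann. of Math. 129 (1989), 501--517.

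\bibitem{Zh} B. Zhao, \emph{Local indecomposability of Hilbert modular Galois
representations}, Ann. Inst. Fourier 64 (2014), 1521--1560; arXiv:1204.4007.

\end{thebibliography}
\end{document}
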